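\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}^{n\times n}}
\newcommand{\Sym}{\mathbb{M}^{n\times n}_{\rm sym}}
\newcommand{\SymT}{\mathbb{M}^{3\times 3}_{\rm sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The Smoothness Needed to Reduce Higher Order Quasiconvexity to Quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a strictly $2$-quasiconvex function with $p$-growth, $p>1$, extends from the symmetric matrices to a quasiconvex function with the same growth as soon as its gradient is Dini continuous. Earlier results required a Lipschitz gradient. In dimension $n\geq3$ the new condition is nearly optimal. For every modulus $\omega$ such that $\omega(t)\log(1/t)$ is unbounded near $0$, we construct a strictly $2$-quasiconvex function with $p$-growth whose gradient has modulus $\omega$ and which has no quasiconvex extension, not even locally.
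\end{abstract}

\section{Introduction}

Energies that depend on second derivatives appear in models of phase transitions, micromagnetics, and image segmentation (see the references in \cite{DFLM}). The relevant convexity condition goes back to Meyers \cite{Me}. With $Q:=(0,1)^n$, a continuous function $f:\Sym\to\R$ is called \emph{$2$-quasiconvex} if
\[
\int_Q f(A+\nabla^2\phi)\,dx\geq f(A)\qquad\forall A\in\Sym,\ \forall\phi\in C_c^\infty(Q),
\]
while a continuous function $F:\Mat\to\R$ is called \emph{$1$-quasiconvex} if
\[
\int_Q F(A+\nabla\varphi)\,dx\geq F(A)\qquad\forall A\in\Mat,\ \forall\varphi\in C_c^\infty(Q;\R^n).
\]
The first order theory is much better developed, and this motivates the following question.
\begin{enumerate}
\item[\textbf{(Q)}] \emph{Which $2$-quasiconvex functions have a $1$-quasiconvex extension to $\Mat$?}
\end{enumerate}

M\"uller and \v{S}ver\'ak \cite{MS} constructed an extension when $n=2$ and $f$ is strictly $2$-quasiconvex with bounded second derivatives. Dal Maso, Fonseca, Leoni, and Morini \cite[Theorem 1.1]{DFLM} did so for all $n$ and all strictly $2$-quasiconvex functions with $p$-growth, $p>1$, under a Lipschitz condition on $\nabla f$. They asked whether this last condition can be removed. Cagnetti \cite{Cag} carried their theorem over to derivatives of any order. Very recently Cassese \cite[Theorem 1.2]{Cas} showed that some hypothesis is needed: there is a function on $\mathbb{M}^{2\times2}_{\rm sym}$, quasiconvex in a uniformly strict sense, with no rank-one convex extension. That statement prescribes neither the growth nor the smoothness of the function. A Dini condition also appears in \cite{Cas}, in a lemma on rank-one convex extensions from the conformal $2\times 2$ matrices.

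Our purpose is to find how much smoothness is needed in the setting of \cite{DFLM}. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$.

\begin{theorem}\label{thm1}
Let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t<\infty$. Let $p>1$, $\mu\geq0$, $\nu>0$, $L>0$, and assume that $f\in C^1(\Sym)$ has the following properties:
\begin{enumerate}
\item[(a)] (strict $2$-quasiconvexity) for all $A\in\Sym$ and $\phi\in C_c^\infty(Q)$,
\[
\int_Q[f(A+\nabla^2\phi)-f(A)]\,dx\geq\nu\int_Q(\mu^2+|A|^2+|\nabla^2\phi|^2)^{\frac{p-2}2}|\nabla^2\phi|^2\,dx;
\]
\item[(b)] (modulus of the gradient) for all $A,B\in\Sym$ with $B\neq0$,
\[
|\nabla f(A+B)-\nabla f(A)|\leq L\varrho^{p-1}\omega(|B|/\varrho),\qquad\varrho:=(\mu^2+|A|^2+|B|^2)^{\frac12}.
\]
\end{enumerate}
Then $f$ is the restriction of a $1$-quasiconvex function $F:\Mat\to\R$ such that $|F(A)|\leq C(1+|A|^p)$ for some constant $C$.
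\end{theorem}

The choice $\omega(t)=\min\{t,1\}$ gives \cite[Theorem 1.1]{DFLM}. The next result shows that little more can be gained.

\begin{theorem}\label{thm2}
Let $n\geq3$, let $p>1$, and let $\omega$ be a modulus with
\begin{equation}\label{log}
\limsup_{t\to0^+}\omega(t)\log(1/t)=\infty.
\end{equation}
Then there exists $f\in C^1(\Sym)$ with $p$-growth, satisfying (a) and (b) with $\mu=1$, such that no $1$-quasiconvex function $F:\Mat\to\R$ coincides with $f$ on a neighborhood of $0$ in $\Sym$.
\end{theorem}

Thus for $n\geq3$ the question in \cite{DFLM} has a negative answer, even for functions of class $C^1$. If $\omega(t)=(\log(1/t))^{-\alpha}$ near $0$, an extension always exists when $\alpha>1$ and may fail to exist when $\alpha<1$. The two theorems do not quite meet. We have not been able to decide the case of non-Dini moduli with $\omega(t)=O(1/\log(1/t))$, which includes $\alpha=1$. Our example also does not apply when $n=2$.

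Theorem \ref{thm2} follows from a nonlinear counterpart of Ornstein's non-inequality \cite{O}. We write $A^s$ and $A^a$ for the symmetric and antisymmetric parts of a matrix $A$, and $\nabla\varphi^s$, $\nabla\varphi^a$ for those of $\nabla\varphi$.

\begin{theorem}\label{thm3}
There exist $c,C,\delta_0>0$ such that for every $0<\delta<\delta_0$ there are a $2$-quasiconvex function $h_\delta\in C^1(\SymT)$ and a smooth $Q$-periodic map $\varphi_\delta:\R^3\to\R^3$ with the following properties:
\begin{enumerate}
\item[(a)] $h_\delta(0)=0$, $|\nabla h_\delta|\leq C$, and $\nabla h_\delta$ has Lipschitz constant at most $C/\delta$;
\item[(b)] $|\nabla\varphi_\delta|\leq C$ and $\int_Q|\nabla\varphi_\delta^a|\,dx\leq C\delta^3$;
\item[(c)] $\int_Qh_\delta(\nabla\varphi_\delta^s)\,dx\leq-c\,\delta^3\log(1/\delta)$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm1} keeps the Helmholtz splitting of \cite{MS} and \cite{DFLM}. It uses a penalization that is linear in $|A^a|$ near the symmetric matrices, together with a weak type estimate. In Theorem \ref{thm3} the field $\nabla\varphi_\delta$ is a periodic Hessian perturbed by a thin vortex. The logarithm comes from the classical function $x_1x_2\log|x|$, whose pure second derivatives are bounded while the mixed one is not (cf.\ \cite{dLM}). The main work is a rigidity estimate, which shows that Hessians cannot imitate the effect of the vortex. The use of a periodic field to detect a failure of quasiconvexity is due to \v{S}ver\'ak \cite{Sv1} (see \cite{ABGP} for $\SymT$). The use of the sign of a null Lagrangian to obtain rigidity is modeled on \cite{Sv2}.

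Section \ref{aux} collects the auxiliary results. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{proofs}, the latter assuming Theorem \ref{thm3}, which is the subject of Section \ref{rig}.

\section{Auxiliary results}\label{aux}

We use the following standard facts (see \cite{D}, \cite{FM}). In the definitions above, and in condition (a), the test functions may be taken smooth and $Q$-periodic. A $1$-quasiconvex function is rank-one convex. Hence it is locally Lipschitz, and a bound $F\leq C(1+|\cdot|^p)$ implies $|F|\leq C'(1+|\cdot|^p)$. A $2$-quasiconvex function is convex in the directions $a\otimes a$. For continuous $G$ and $g$, the envelopes
\[
\mathcal QG(A):=\inf_{\varphi}\int_QG(A+\nabla\varphi)\,dx,\qquad
\mathcal Q_2g(A):=\inf_{\phi}\int_Qg(A+\nabla^2\phi)\,dx,
\]
with $\varphi$ and $\phi$ smooth and compactly supported in $Q$, are either identically $-\infty$ or real valued. In the second case they are $1$-quasiconvex and $2$-quasiconvex, respectively.

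\begin{lemma}[Helmholtz decomposition]\label{helm}
Every smooth $Q$-periodic $\varphi:\R^n\to\R^n$ can be written as $\varphi=\nabla\phi+\psi$, where $\phi$ and $\psi$ are smooth and $Q$-periodic and, for all $p>1$ and $t>0$,
\[
\int_Q|\nabla\psi|^p\,dx\leq C_{n,p}\int_Q|\nabla\varphi^a|^p\,dx,\qquad
|Q\cap\{|\nabla\psi|>t\}|\leq\frac{C_n}{t}\int_Q|\nabla\varphi^a|\,dx.
\]
\end{lemma}

\begin{proof}
As in \cite{DFLM}, solve $\Delta\phi=\operatorname{div}\varphi$, so that $\Delta\psi=2\operatorname{div}\nabla\varphi^a$. Then $\nabla\psi$ is obtained from $\nabla\varphi^a$ by periodic second order Riesz transforms. These are bounded on $L^p$ and of weak type $(1,1)$.
\end{proof}

The next observation is taken from the regularity theory of envelopes in \cite{BKK}.

\begin{lemma}\label{env}
Let $g:\Sym\to\R$ be bounded from below and $L_0$-Lipschitz, and let $g-L_1|\cdot|^2$ be concave. Then $h:=\mathcal Q_2g$ is of class $C^1$, $|\nabla h|\leq L_0$, and $\nabla h$ is $C_nL_1$-Lipschitz.
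\end{lemma}

\begin{proof}
Being an infimum of averages of translates of $g$, the function $h$ inherits both properties of $g$. If $h_\eps$ is a mollification of $h$, the quadratic form $2L_1|\cdot|^2-\nabla^2h_\eps(A)$ is nonnegative. It is at most $2L_1$ on the matrices $a\otimes a$ with $|a|=1$. Since these span $\Sym$, its norm is at most $C_nL_1$.
\end{proof}

We also need the usual truncation lemma (cf.\ \cite{Liu}). It is obtained by Whitney extension from the set where the maximal function of $|\nabla^2\phi|$ is at most $2\Lambda$.

\begin{lemma}\label{trunc}
For $\phi\in C_c^\infty(\R^3)$ and $\Lambda>0$ there exists $\tilde\phi\in W^{2,\infty}_{\rm loc}(\R^3)$ such that, with an absolute constant $C_*$,
\[
|\nabla^2\tilde\phi|\leq C_*\Lambda,\qquad
|\{\tilde\phi\neq\phi\}|\leq\frac{C_*}\Lambda\int_{\{|\nabla^2\phi|>\Lambda\}}|\nabla^2\phi|\,dx.
\]
\end{lemma}

In the rest of this section, and in Section \ref{rig}, we take $n=3$. We write $X\in\SymT$ as $X=(\xi,D)$, where
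\[
\xi=\xi(X):=(X_{23},X_{13},X_{12}),\qquad D=D(X):=(X_{11},X_{22},X_{33}),
\]
and we use the equivalent norm $|X|^2=|\xi|^2+|D|^2$. Let $\mathcal P$ be the space of polynomials that are affine in each variable separately. Their Hessians form the space $\mathcal A$ of all maps $\Gamma(x)=(kx+b,0)$ with $k\in\R$ and $b\in\R^3$. We put $U_r(x):=x+(-r,r)^3$, and $tU$ denotes the cube concentric with $U$ and $t$ times as large. For $\delta>0$ we introduce the convex function
\[
W_\delta(t):=\sqrt{\delta^2+t^2}-\delta,\qquad
\tfrac13\min\{t^2/\delta,t\}\leq W_\delta(t)\leq\min\{t^2/\delta,t\}\quad(t\geq0).
\]
The first of the following Korn-type inequalities is classical (see \cite{Sm}).

\begin{lemma}\label{korn}
Let $U=U_1(0)$, $\phi\in W^{2,\infty}(U)$, and $D:=D(\nabla^2\phi)$. There exists $\pi_U\in\mathcal P$ such that, for all $1<s<\infty$ and $\delta>0$,
\begin{gather}
\|\phi-\pi_U\|_{W^{2,s}(U)}\leq C_s\|D\|_{L^s(U)},\label{k1}\\
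\int_U\min\{|\nabla^2(\phi-\pi_U)|^2/\delta,\,\delta\}\,dx\leq C\int_UW_\delta(|D|)\,dx.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the $L^2(-1,1)$-projection onto affine functions, acting in the variable $x_i$, and set $\pi_U:=\Pi_1\Pi_2\Pi_3\phi$. Then
\[
u:=\phi-\pi_U=(1-\Pi_1)\phi+\Pi_1(1-\Pi_2)\phi+\Pi_1\Pi_2(1-\Pi_3)\phi.
\]
In one variable we have $|w-\Pi w|\leq C\int|w''|$ and $|w'|\leq C\int(|w|+|w''|)$. Hence $|u|+|\nabla u|$ is bounded pointwise by a constant times a finite sum of averages of $|D|$ over some of the variables. Extend $u$ across the faces of $U$, one variable at a time, by the reflection $w(1+t):=3w(1-t)-2w(1-2t)$. Multiplying by a cut-off function we get $v$, supported in $2U$ and equal to $u$ on $U$. The reflections do not mix pure and mixed derivatives, so Jensen's inequality gives
\[
\int_{\R^3}W(|\Delta v|)\,dx\leq C\int_UW(|D|)\,dx
\]
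both for $W(t)=t^s$ and for $W=W_\delta$. Now $\nabla^2v=\mathcal R\Delta v$, where $\mathcal R$ is a Calder\'on--Zygmund operator, and (\ref{k1}) follows. For (\ref{k2}) write $\Delta v=v_1+v_2$ with $v_1:=\Delta v\,1_{\{|\Delta v|\leq\delta\}}$, and use
\[
\|\mathcal Rv_1\|_2^2\leq C\|v_1\|_2^2,\qquad
\int\min\{|\mathcal Rv_2|^2,\delta^2\}\,dx=2\int_0^\delta t\,|\{|\mathcal Rv_2|>t\}|\,dt\leq C\delta\|v_2\|_1.
\]
\end{proof}

On any other cube $U$ we define $\pi_U$ by translation and the scaling $r^{-2}\phi(r\,\cdot)$. The estimates on Hessians are unchanged.

For $0<\tau\leq1$ consider the quadratic form
\[
q(X):=X_{11}X_{22}-X_{12}^2+\tau\,(X_{11}X_{33}-X_{13}^2+X_{22}X_{33}-X_{23}^2).
\]
It is a null Lagrangian. Indeed, with subscripts denoting derivatives,
\begin{equation}\label{null}
u_{ii}u_{jj}-u_{ij}^2=(u_iu_j)_{ij}-\tfrac12(u_j^2)_{ii}-\tfrac12(u_i^2)_{jj}
\end{equation}
in the sense of distributions for $u\in W^{2,2}_{\rm loc}$.

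\begin{lemma}\label{liou}
Let $u\in W^{2,\infty}_{\rm loc}(\R^3)$ have bounded Hessian and vanish on a half-space $\{x\cdot e<0\}$. If $u_{11}\geq0\geq u_{22}$ and $q(\nabla^2u)\leq-c|\nabla^2u|^2$ a.e.\ for some $c>0$, then $u=0$.
\end{lemma}

\begin{proof}
If $e_1e_2\neq0$, every line parallel to the first or the second axis enters the half-space. Convexity in $x_1$ then gives $u\geq0$, and concavity in $x_2$ gives $u\leq0$.

If $e_1=0$, the bound $|u|\leq C(x\cdot e)^2$ and convexity show that $u$ does not depend on $x_1$. Then $\tau(u_{22}u_{33}-u_{23}^2)\leq-c|\nabla^2u|^2$, so the planar map $(x_2,x_3)\mapsto(u_2,-u_3)$ is quasiregular. It vanishes on a half-plane, and nonconstant quasiregular maps have isolated zeros (see \cite{AIM}). Hence $u=0$. The case $e_2=0$ is symmetric.
\end{proof}

We conclude with the periodic function on which the example is built. From now on $R:=2000$.

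\begin{lemma}\label{pattern}
There exist $0<\tau\leq1$, $c_0>0$, $T>40R$, and $\Phi\in C^\infty(\R^3)$ such that $\nabla^2\Phi$ is $T$-periodic in each variable and the following holds. If $A_0$ is the mean of $\nabla^2\Phi$ and $K:=\nabla^2\Phi(\R^3)\cup\{A_0\}$, then:
\begin{enumerate}
\item[(a)] $\Phi=x_1x_2x_3$ on $U_{T/10}(0)$, $|\nabla^2\Phi|>4R$ on the rest of the closure of $U_{T/2}(0)$, and $|A_0|>4R$;
\item[(b)] $X_{11}\geq0\geq X_{22}$ for all $X\in K$;
\item[(c)] $q(X-B)\leq-c_0|X-B|^2$ for all $X\in K$ and all $B=(b,0)$ with $|b|\leq2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work with period $1$ and $|x_i|\leq1/2$. Take smooth periodic functions $\alpha,\theta\geq0$ that vanish exactly for $|t|\leq1/10$ and for $|t|\leq1/5$, respectively. Let $\gamma''=\alpha$ with $\gamma(0)=\gamma'(0)=0$, and set
\[
\Psi(x_1,x_2):=\gamma(x_1)-\gamma(x_2)+\eps\,[\theta(x_1)\cos2\pi x_2-\theta(x_2)\cos2\pi x_1].
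\]
Then
\[
\Psi_{11}=\alpha(x_1)+\eps\theta''(x_1)\cos2\pi x_2+4\pi^2\eps\theta(x_2)\cos2\pi x_1.
\]
Fix $\eps>0$ small. Considering separately $|x_1|\leq1/5$ and $|x_1|\geq1/5$, we see that $\Psi_{11}\geq0$, with strict inequality outside $S:=[-1/5,1/5]^2$. By antisymmetry the same is true of $-\Psi_{22}$. Moreover $\Psi_{12}=0$ on $S$.

Let $\zeta\in C_c^\infty((-1/2,1/2)^2)$ equal $1$ on $S':=[-1/4,1/4]^2$, and let $a$ be smooth and periodic with $a(t)=t$ for $|t|\leq1/5$. Define
\[
\Phi_0:=\Psi/\eps'+\zeta(x_1,x_2)\,[a(x_3)x_1x_2+\alpha(x_3)(x_1^2-x_2^2)],
\]
where the second term is extended periodically, and let $X:=\nabla^2\Phi_0$. Fix $\eps'>0$ small. Then $X_{11}\geq0\geq X_{22}$, with strict inequalities when $(x_1,x_2)\notin S$. Thus $m:=X_{11}X_{22}-X_{12}^2\leq0$. If $m=0$, then $(x_1,x_2)\in S$ and $\alpha(x_3)=a(x_3)=0$, so $x\in S\times\{0\}$.

On the neighborhood $S'\times[-1/10,1/10]$ of this set we have $\Phi_0=\Psi/\eps'+x_1x_2x_3$. There $q(X)=m-\tau(x_1^2+x_2^2)$, which is negative for $x\neq0$. Outside this neighborhood $m$ is bounded above by a negative constant, so $q(X)<0$ if $\tau$ is small. Since $q$ is a null Lagrangian, $q$ is also negative at the mean of $X$. Finally, $\Phi_0=x_1x_2x_3$ on $U_{1/10}(0)$.

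Let $K_1$ be the compact set consisting of the mean of $X$ and of the values of $X$ at the points of the closed period cell outside $U_{1/10}(0)$. Then $q<0$ on $K_1$. Set $\Phi(x):=T^3\Phi_0(x/T)$. For $T$ large, (a) and (b) hold, and (c) holds for $X\in TK_1$. The remaining points of $K$ have $D=0$, and for them (c) follows from $q(\xi,0)\leq-\tau|\xi|^2$.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition (b) with $A=0$ shows that $|f|\leq C(1+|\cdot|^p)$. For $\beta>0$ define
\[
G(X):=f(X^s)+\beta(\mu^2+|X|^2)^{\frac{p-1}2}|X^a|,\qquad F:=\mathcal QG.
\]
We will find $\beta$ such that
\begin{equation}\label{goal}
\int_QG(A+\nabla\varphi)\,dx\geq f(A)
\end{equation}
for every symmetric $A\neq0$ and every smooth periodic $\varphi$. Then $F(A)=f(A)$ for these $A$, so $F$ is real valued and $1$-quasiconvex. By continuity $F(0)=f(0)$, and the growth bound follows from $F\leq G$.

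Fix $A$ and $\varphi$, and write $\varphi=\nabla\phi+\psi$ as in Lemma \ref{helm}. Put $X:=A+\nabla\varphi$, $m:=(\mu^2+|A|^2)^{1/2}$, and
\[
s:=\frac{|\nabla^2\phi|}m,\qquad t:=\frac{|\nabla\psi|}m,\qquad a:=\frac{|X^a|}m\leq t,\qquad V(s):=(1+s^2)^{\frac{p-2}2}s^2.
\]
The constants below do not depend on $A$ or $\varphi$.

\noindent\textbf{Step 1:} We have $\int_Q\nabla f(A)\cdot\nabla\psi^s\,dx=0$, and by (b)
\[
|f(X^s)-f(A+\nabla^2\phi)-\nabla f(A)\cdot\nabla\psi^s|\leq Lm^pI,\qquad I:=(1+s+t)^{p-1}\omega(s+t)\,t.
\]
Together with (a) this gives
\begin{equation}\label{s1}
\int_Q[f(X^s)-f(A)]\,dx\geq m^p\int_Q[\nu V(s)-LI]\,dx.
\end{equation}
Let $\kappa\geq1$. Where $t\leq\min\{s,s^2\}/\kappa$ we have $I\leq C\kappa^{-1}V(s)$. Elsewhere $s\leq\kappa\max\{t,\sqrt t\}$, and the concavity of $\omega$ yields
\[
I\leq C_\kappa\big(t\,\omega(\sqrt t)\,1_{\{t\leq1\}}+t^p\big).
\]
Fix $\kappa$ so large that $LC\kappa^{-1}\leq\nu/2$.

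\noindent\textbf{Step 2:} By Lemma \ref{helm}, $\int_Qt^p\,dx\leq C\int_Qa^p\,dx$ and
\[
\int_{Q\cap\{t\leq1\}}t\,\omega(\sqrt t)\,dx\leq\sum_{j=0}^\infty4^{-j}\omega(2^{-j})\,|Q\cap\{t>4^{-j-1}\}|\leq C\sum_{j=0}^\infty\omega(2^{-j})\int_Qa\,dx.
\]
The last series converges by the Dini condition. Hence (\ref{s1}) implies
\begin{equation}\label{s2}
\int_Q[f(X^s)-f(A)]\,dx\geq m^p\int_Q\Big[\frac\nu2V(s)-C_1(a+a^p)\Big]\,dx.
\end{equation}

\noindent\textbf{Step 3:} Let $P:=m^{-p}(\mu^2+|X|^2)^{\frac{p-1}2}|X^a|$, so that $a^p\leq P$. If $s+t\leq1/2$, then $(\mu^2+|X|^2)^{1/2}\geq m/2$ and $a\leq2^{p-1}P$. If $t>1/4$, then $a\leq4^{p-1}t^p$. If $s>1/4$, then for every $\eps>0$
\[
a\leq\eps+\eps^{1-p}a^p\leq C\eps V(s)+\eps^{1-p}P.
\]
Therefore
\[
\int_Q(a+a^p)\,dx\leq C\eps\int_QV(s)\,dx+C_\eps\int_QP\,dx.
\]
Choosing $\eps$ with $C_1C\eps\leq\nu/2$, and then $\beta:=C_1C_\eps$, we deduce (\ref{goal}) from (\ref{s2}).
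\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $h_\delta$ and $\varphi_\delta$ be given by Theorem \ref{thm3}. We regard $h_\delta$ as a function of the upper left $3\times3$ block of a matrix in $\Sym$; it remains $2$-quasiconvex by Fubini's theorem. We regard $\varphi_\delta$ as a map on $\R^n$ that does not depend on $x_4,\dots,x_n$ and whose additional components vanish.

\noindent\textbf{Step 1:} By (\ref{log}) we can choose inductively a sequence $t_j\downarrow0$, with $t_1<\delta_0^4$, such that the numbers
\[
\delta_j:=t_j^{1/4},\qquad r_j:=\delta_j^3,\qquad w_j:=2^{-j}\omega(t_j)
\]
satisfy
\begin{equation}\label{choice}
\omega(t_{j+1})\leq r_j,\qquad w_j\log(1/t_j)\geq j\Big(1+\sum_{i<j}t_i^{-1}\Big).
\end{equation}
Define
\[
h(A):=\sum_{j=1}^\infty w_jr_j\,h_{\delta_j}(A/r_j).
\]
This function is $2$-quasiconvex, Lipschitz, and of class $C^1$, and $h(0)=0$. Since $r_j\delta_j=t_j$ and $\omega$ is concave,
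\begin{equation}\label{modh}
|\nabla h(A+B)-\nabla h(A)|\leq C\sum_j2^{-j}\omega(t_j)\min\{|B|/t_j,1\}\leq C\omega(|B|).
\end{equation}

\noindent\textbf{Step 2:} We claim that, whatever $g\in C^2(\Sym)$, no $1$-quasiconvex $F$ coincides with $h+g$ near $0$ in $\Sym$. Suppose that one does, and let $Y_j:=r_j\nabla\varphi_{\delta_j}$. Then $Y_j$ has mean zero, $|Y_j|\leq Cr_j$, and $\int_Q|Y_j^a|\,dx\leq Cr_j^2$. As $F$ is locally Lipschitz, for large $j$ we get
\[
0\leq\int_Q[F(Y_j)-F(0)]\,dx\leq\int_Qh(Y_j^s)\,dx+Cr_j^2.
\]
We estimate the terms of the series for $\int_Qh(Y_j^s)\,dx$. The $j$-th term is at most $-cw_jr_j^2\log(1/\delta_j)$. For $i<j$, Taylor's formula bounds the $i$-th term by $Ct_i^{-1}r_j^2$. For $i>j$, the $i$-th term is at most $Cw_ir_j\leq C2^{-i}r_j^2$. Hence
\[
w_j\log(1/t_j)\leq C\Big(1+\sum_{i<j}t_i^{-1}\Big)
\]
with $C$ independent of $j$, which contradicts (\ref{choice}).

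\noindent\textbf{Step 3:} Let $g(A):=(1+|A|^2)^{p/2}$. By \cite[Lemmas 2.4 and 2.8]{DFLM}, $g$ satisfies (a) and (b) with $\mu=1$ and modulus $\min\{t,1\}\leq\omega(t)$. Let $H:\R^2\to\R$ be smooth, convex, and nondecreasing in each variable, with $H(s,t)=\max\{s,t\}$ for $|s-t|\geq1$. Set
\[
f:=H(h,g-3)+g.
\]
The first term is $2$-quasiconvex by Jensen's inequality, so $f$ satisfies (a). Near $0$ we have $f=h+g$, so Step 2 applies.

The function $f_1:=f-2g$ is constant outside a ball, and by (\ref{modh}) its gradient has modulus $C\omega$. If $\nabla f_1(A+B)\neq\nabla f_1(A)$, then $A$ or $A+B$ lies in that ball. In this case $1\leq\varrho\leq C(1+|B|)$, and so $\omega(|B|)\leq C\varrho^{p-1}\omega(|B|/\varrho)$. Thus $f_1$, and hence $f$, satisfies (b).
\end{proof}

\begin{remark}
\emph{Taking $g(A)=(1+|A|^2)^{1/2}$ in Step 2 gives an example with linear growth.}
\end{remark}

\section{Rigidity}\label{rig}

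Let $\Phi$, $A_0$, $K$, and $q$ be as in Lemma \ref{pattern}. Fix $\Lambda$ such that $\dist(A_0+Y,K)\geq|Y|/2\geq1$ whenever $|Y|>\Lambda$, and let $M:=|A_0|+C_*\Lambda$. In this section no constant depends on $\delta$ or on the functions being estimated.

We consider functions $\phi\in W^{2,\infty}_{\rm loc}(\R^3)$ with $|\nabla^2\phi|\leq M$, and we write
\[
X=(\xi,D):=\nabla^2\phi,\qquad d:=\dist(X,K),\qquad Z:=\{|X|>2R\}.
\]
Since $0\in K$, outside $Z$ a point of $K$ nearest to $X$ has norm at most $4R$, and hence has zero diagonal. Therefore
\begin{equation}\label{Dd}
|D|\leq d\ \text{ outside }Z,\qquad |D|\leq M\ \text{ on }Z.
\end{equation}
Applying Lemma \ref{pattern}(c) to the nearest point and using Young's inequality, we get
\begin{equation}\label{expo}
q(X-B)+c|X-B|^2\leq Cd^2\qquad\text{for }B=(b,0),\ |b|\leq2R.
\end{equation}
By (\ref{null}), if $\pi\in\mathcal P$ and $0\leq\eta\in C_c^\infty(\R^3)$ are such that $|\nabla^2\pi|\leq2R$ on the support of $\eta$, then
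\begin{equation}\label{cacc}
\int\eta\,|X-\nabla^2\pi|^2\,dx\leq C\int\eta\,d^2\,dx+C\int|\nabla^2\eta|\,|\nabla(\phi-\pi)|^2\,dx.
\end{equation}

\begin{lemma}\label{epsreg}
There exists $\eps_1>0$ with the following property. Let $U$ be a cube and let $\Gamma\in\mathcal A$ satisfy $|\Gamma|\leq R$ on $U$ and $\int_U|X-\Gamma|^2\,dx\leq\eps_1|U|$. Then $\Gamma':=\nabla^2\pi_{\frac12U}$ satisfies $|\Gamma'-\Gamma|\leq1$ on $U$, and
\[
|Z\cap\tfrac12U|+\int_{\frac12U}|X-\Gamma'|^2\,dx\leq C\int_Ud^2\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $U=U_1(0)$. Put $m:=\int_Ud^2\,dx$ and $z(t):=|Z\cap tU|$, so that $z(1)\leq C\eps_1$. Since $|D|\leq|X-\Gamma|$ and $\mathcal A$ is finite dimensional, (\ref{k1}) gives
\[
|\nabla^2\pi_{tU}-\Gamma|\leq C\sqrt{\eps_1}\leq1\quad\text{on }U,\qquad1/2\leq t\leq1,
\]
provided that $\eps_1$ is small.

Let $1/2\leq t<t'\leq1$ and $\pi:=\pi_{t'U}$. By the embedding $W^{1,6/5}\subset L^2$, (\ref{k1}), and (\ref{Dd}),
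\[
\int_{t'U}|\nabla(\phi-\pi)|^2\,dx\leq C\|D\|_{L^{6/5}(t'U)}^2\leq C\big(m+z(t')^{5/3}\big).
\]
Since $|X-\nabla^2\pi|\geq R-1$ on $Z\cap U$, (\ref{cacc}) yields
\begin{equation}\label{iter}
z(t)\leq C(t'-t)^{-2}\big(m+z(t')^{5/3}\big).
\end{equation}
Let $z_j:=z(3/4+2^{-j-2})$ for $j\geq0$. Either $z_j^{5/3}\leq m$ for some $j$, or $z_{j+1}\leq C4^jz_j^{5/3}$ for all $j$. In the second case $z_j\to0$ if $\eps_1$ is small, as in De Giorgi's iteration. In both cases $z(3/4)^{5/3}\leq m$, and (\ref{iter}) gives $z(1/2)\leq Cm$. The remaining estimate follows from (\ref{Dd}) and (\ref{k1}).
\end{proof}

Let $\eps_0:=\min\{\eps_1,10^{-4}\}$. Denoting by $b_{x,r}$ the mean of $\xi$ on $U_r(x)$, we define
\[
\Theta(x,r):=\max\Big\{\frac{|b_{x,r}|}{10},\ \frac1{\eps_0|U_r(x)|}\int_{U_r(x)}|X-(b_{x,r},0)|^2\,dy\Big\}.
\]
The next lemma says that, when $d$ is small, a piece of a map in $\mathcal A$ continues until it has left a large neighborhood of the origin of $\SymT$.

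\begin{lemma}\label{cont}
There exists $N\geq1$ with the following property. If $\Theta(x,r)=1$ and $\int_{U_{Nr}(x)}d^2\,dy\leq r^3/N$, then there are a cube $U=U_s(x)$, with $r\leq s\leq Nr$, and a map $\Gamma\in\mathcal A$ such that
\begin{equation}\label{good}
\int_{20U}|X-\Gamma|^2\,dy\leq\eps_1|U|,\qquad|\Gamma|\leq R\text{ on }20U,\qquad|\Gamma|\geq9\text{ on }20U\setminus\tfrac12U.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $x=0$ and $r=1$. Suppose that the statement fails for $N=j$ and a function $\phi_j$, for every $j\in\mathbb N$. Then $d_j\to0$ in $L^2_{\rm loc}(\R^3)$. After subtracting affine functions and passing to a subsequence, $\phi_j\to\phi$ in $C^1_{\rm loc}$ and $X_j\to X=\nabla^2\phi$ weakly$^*$ in $L^\infty$.

\noindent\textbf{Step 1:} There is $\eps_2>0$ such that the following holds. Let $U=U_\rho(y)$, and let $\pi\in\mathcal P$ satisfy $|\nabla^2\pi|\leq R$ and $|\nabla(\phi-\pi)|\leq\eps_2\rho$ on $U$. Then on $\frac14U$ the function $\phi$ agrees with an element of $\mathcal P$, and $X_j\to X$ strongly in $L^2$. Indeed, by (\ref{cacc}), Lemma \ref{epsreg} applies to $\phi_j$ on $\frac12U$ for large $j$. It shows that the distance of $X_j$ from $\mathcal A$ in $L^2(\frac14U)$ tends to zero.

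\noindent\textbf{Step 2:} Since $\Theta_j(0,1)=1$, Lemma \ref{epsreg} applies on $U_1(0)$ with a constant map. Hence $\phi=\pi$ on $U_{1/2}(0)$ for some $\pi\in\mathcal P$. Moreover $\Gamma:=\nabla^2\pi=(ky+b,0)$ satisfies $|\Gamma|<R$ on the closure of $U_1(0)$. We claim that $\phi=\pi$ on the convex open set $O:=\{|\Gamma|<R\}$.

Let $O'$ be the set of points of $O$ near which $\phi=\pi$. If $O'\neq O$, there is a ball contained in $O'$ with a boundary point $y_0\in O\setminus O'$. By (\ref{null}) and the weak lower semicontinuity of the $L^2$ norm, (\ref{expo}) passes to the limit. So do the sign conditions in Lemma \ref{pattern}(b). Thus $u:=\phi-\pi$ satisfies
\[
u_{11}\geq0\geq u_{22},\qquad q(\nabla^2u)\leq-c|\nabla^2u|^2\qquad\text{a.e.\ in }O.
\]
Along a sequence $\rho\to0$, the functions $\rho^{-2}u(y_0+\rho\,\cdot)$ converge in $C^1_{\rm loc}$. For the same reasons their limit satisfies these inequalities in $\R^3$. It has bounded Hessian and vanishes on a half-space, so it is zero by Lemma \ref{liou}. Step 1 now shows that $\phi$ is a polynomial near $y_0$. This polynomial agrees with $\pi$ on an open set, so $y_0\in O'$. This contradiction proves the claim.

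\noindent\textbf{Step 3:} By Steps 1 and 2, $X_j\to\Gamma$ in $L^2_{\rm loc}(O)$. Passing to the limit in $\Theta_j(0,1)=1$ we find
\[
\max\{|b|/10,\ k^2/\eps_0\}=1.
\]
If $|b|=10$, take $U:=U_1(0)$; then $9\leq|\Gamma|\leq11$ on $20U$. Otherwise $k^2=\eps_0$, and we take $U:=U_s(0)$ with $s:=40/\sqrt{\eps_0}$; then $|\Gamma|\geq10$ outside $\frac12U$ and $|\Gamma|\leq1400$ on $20U$. In both cases (\ref{good}) holds for $\phi_j$ when $j$ is large, contrary to our assumption.
\end{proof}

We now define the term that detects the vortex. Let $0<\delta<\sqrt{\eps_0}/2$. Fix $\vartheta\in C_c^\infty(-1,1)$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $[-1/2,1/2]$, and set
\[
\lambda(\rho):=\int_\rho^\infty\vartheta(t)\Big(1-\vartheta\Big(\frac t{2\delta}\Big)\Big)\frac{dt}t,\qquad
\chi(\xi):=\xi_1\xi_2\,\lambda\Big(\sqrt{\xi_1^2+\xi_2^2}\Big)\vartheta(\xi_3),
\]
\[
\sigma:=(\chi_{22},-\chi_{11},0),\qquad\ell(X):=\vartheta\Big(\frac{|D|}{2\delta}\Big)\,\sigma(\xi)\cdot D.
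\]
On $[0,\delta]$ the function $\lambda$ is constant, with $\lambda(0)\geq\log(1/(4\delta))$. It vanishes for $\rho\geq1$, and $|\lambda^{(j)}(\rho)|\leq C_j\rho^{-j}$ for $j\geq1$. Every term of $\sigma$ contains a derivative of $\lambda$. Therefore
\begin{equation}\label{bounds}
|\nabla^j\sigma|\leq C\delta^{-j},\qquad|\nabla^j\ell|\leq C\delta^{1-j}\qquad(j=0,1,2).
\end{equation}
Note also that $\chi$ is supported in $\{|\xi|\leq2\}$ and $\ell$ in $\{|X|\leq3\}$.

\begin{lemma}\label{key}
There exists $C_0$, independent of $\delta$, such that for every $v\in C_c^\infty(Q)$
\[
\Big|\int_Q\ell(A_0+\nabla^2v)\,dx\Big|\leq C_0\int_QW_\delta\big(\dist(A_0+\nabla^2v,K)\big)\,dx+C_0\delta^3.
\]
\end{lemma}

\begin{proof}
Let $E$ be the integral on the right. Since $|\ell|\leq C$, we may assume that $E\leq1$. Let $\tilde v$ be the truncation of $v$ at level $\Lambda$ given by Lemma \ref{trunc}. By the choice of $\Lambda$ we have $|\{\tilde v\neq v\}|\leq CE$. Put $\phi:=\frac12A_0x\cdot x+\tilde v$. Then $|X|\leq M$, $|\{X\neq A_0\}|\leq C$, and, because $A_0\in K$ and $d\leq M$,
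\begin{equation}\label{energy}
\int_{\R^3}\big(W_\delta(d)+d^2+d^3\big)\,dx\leq CE.
\end{equation}
As $\ell(A_0)=0$, it is enough to prove that $|\int_{\R^3}\ell(X)\,dx|\leq C(E+\delta^3)$.

\noindent\textbf{Step 1:} Let $x$ be a Lebesgue point of $X$ in $\Sigma:=\{\ell(X)\neq0\}$. At this point $|\xi|\leq2$ and $|D|^2\leq4\delta^2<\eps_0$, so $\Theta(x,r)<1$ for small $r$. For large $r$ we have $\Theta(x,r)>1$, since $|A_0|>4R$. Choose $r$ with $\Theta(x,r)=1$.

If the second hypothesis of Lemma \ref{cont} holds, we associate with $x$ the cube given by that lemma and call it \emph{good}. Otherwise we associate with $x$ the cube $U_{Nr}(x)$ and call it \emph{bad}. A bad cube $U$ satisfies $|U|\leq C\int_Ud^2\,dx$.

By Chebyshev's inequality, $X\neq A_0$ on at least half of $U_r(x)$. Hence all these cubes satisfy $|U|\leq C|U\cap\{X\neq A_0\}|$. By Vitali's covering lemma we can select disjoint cubes $U^i$ among them such that the cubes $5U^i$ cover almost all of $\Sigma$. Moreover $\sum_i|U^i|\leq C$.

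\noindent\textbf{Step 2:} Let $U$ be a good cube. Apply Lemma \ref{epsreg} on $U$, and write $\Gamma'=(kx+b,0)$. By (\ref{good}), $|\Gamma'|\geq8$ on $U\setminus\frac12U$. We claim that
\begin{equation}\label{orth}
\int_{\frac12U}\sigma(kx+b)\cdot D\,dx=0.
\end{equation}
If $k=0$ the integrand vanishes. If $k\neq0$, the function $\tilde\chi(x):=\chi(kx+b)$ has compact support in $\frac12U$. The integral then equals $k^{-2}\int(\tilde\chi_{22}\phi_{11}-\tilde\chi_{11}\phi_{22})\,dx$, which is zero by integration by parts.

By (\ref{bounds}),
\begin{align*}
|\ell(X)-\sigma(kx+b)\cdot D|&\leq C\min\{|X-\Gamma'|/\delta,1\}\min\{|D|,\delta\}+C|D|\,1_{\{|D|>\delta\}}\\
&\leq C\min\{|X-\Gamma'|^2/\delta,\delta\}+CW_\delta(|D|).
\end{align*}
Using (\ref{orth}), (\ref{k2}), (\ref{Dd}), and Lemma \ref{epsreg}, we obtain
\begin{equation}\label{inner}
\Big|\int_{\frac12U}\ell(X)\,dx\Big|\leq C\int_{\frac12U}W_\delta(|D|)\,dx\leq C\int_U\big(W_\delta(d)+d^2\big)\,dx.
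\end{equation}

Next apply Lemma \ref{epsreg} on $20U$. The resulting map has norm at least $8$ on $5U\setminus\frac12U$, whereas $|X|\leq3$ on $\Sigma$. If $\mathcal M$ denotes the Hardy--Littlewood maximal operator, it follows that
\begin{equation}\label{outer}
|\Sigma\cap(5U\setminus\tfrac12U)|\leq C\int_{20U}d^2\,dx\leq C\int_U\mathcal M(d^2)\,dx.
\end{equation}

\noindent\textbf{Step 3:} Let $\Sigma'$ be the part of $\Sigma$ that lies outside the cubes $\frac12U^i$ with $U^i$ good. We use (\ref{outer}) for the good cubes and the volume bound for the bad ones. By H\"older's inequality, the boundedness of $\mathcal M$ on $L^{3/2}$, and (\ref{energy}),
\[
|\Sigma'|\leq C\int_{\bigcup_iU^i}\mathcal M(d^2)\,dx\leq C\|d^2\|_{L^{3/2}}\leq CE^{2/3}.
\]
Summing (\ref{inner}) over the good cubes, and recalling that $|\ell|\leq C\delta$, we conclude that
\[
\Big|\int_{\R^3}\ell(X)\,dx\Big|\leq CE+C\delta E^{2/3}\leq C(E+\delta^3).
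\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define
\[
g(X):=\ell(X)+C_0W_\delta(\dist(X,K)),\qquad h_\delta(Y):=\mathcal Q_2g(A_0+Y)-\mathcal Q_2g(A_0).
\]
The function $W_\delta(\dist(\cdot,K))$ is the minimum over $B\in K$ of the functions $W_\delta(|\cdot-B|)$, which are $1$-Lipschitz and have Hessian bounded by $1/\delta$. Hence (\ref{bounds}) and Lemma \ref{env} give (a). By Lemma \ref{key}, $\mathcal Q_2g(A_0)\geq-C_0\delta^3$, and so
\begin{equation}\label{upper}
h_\delta(Y)\leq g(A_0+Y)+C_0\delta^3.
\end{equation}

On the period cell $U:=U_{T/2}(0)$, with $\rho:=(x_1^2+x_2^2)^{1/2}$, consider the vortex
\[
\psi(x):=\frac{\kappa(\rho)}{\rho^2}\,(-x_2,x_1,0),\qquad\kappa(\rho):=\big(1-\vartheta(\rho/\delta)\big)\vartheta(\rho/2),
\]
and extend it periodically. Then $|\nabla\psi|\leq C(\delta+\rho)^{-2}$ and $\partial_1\psi_2-\partial_2\psi_1=\kappa'(\rho)/\rho$. Therefore
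\begin{equation}\label{vortex}
|\nabla\psi|\leq C\delta^{-2},\qquad\int_U|\nabla\psi|^2\,dx\leq C\delta^{-2},\qquad\int_U|\nabla\psi^a|\,dx\leq C.
\end{equation}
The map $\varphi:=\nabla\Phi-A_0x+\delta^3\psi$ is $T$-periodic. We set $\varphi_\delta(x):=T^{-1}\varphi(Tx)$, and (b) follows from (\ref{vortex}).

Let $x\in U$. By Lemma \ref{pattern}(a), $\ell$ vanishes at $\nabla^2\Phi(x)$, and its differential there is $Y\mapsto\sigma(x)\cdot D(Y)$. Since $\nabla^2\Phi(x)\in K$, (\ref{bounds}) gives
\[
g(\nabla^2\Phi+\delta^3\nabla\psi^s)\leq\delta^3\big(\chi_{22}\,\partial_1\psi_1-\chi_{11}\,\partial_2\psi_2\big)+C\delta^5|\nabla\psi|^2.
\]
Now $\kappa$ increases from $0$ to $1$ on $[0,\delta]$ in the sense that $\kappa(0)=0$ and $\kappa(\delta)=1$, and it equals $1$ on $[\delta,1]$. Also $\chi_{12}=\lambda(0)\vartheta(x_3)$ for $\rho\leq\delta$, and $\chi=0$ for $\rho\geq1$. Integrating by parts,
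\begin{align*}
\int_U(\chi_{22}\,\partial_1\psi_1-\chi_{11}\,\partial_2\psi_2)\,dx&=-\int_U\chi_{12}\,(\partial_1\psi_2-\partial_2\psi_1)\,dx\\
&=-2\pi\lambda(0)\int_\R\vartheta\,dt\leq-2\pi\log\frac1{4\delta}.
\end{align*}
Together with (\ref{upper}) and (\ref{vortex}), this yields
\[
\int_Qh_\delta(\nabla\varphi_\delta^s)\,dx\leq-2\pi T^{-3}\delta^3\log\frac1{4\delta}+C\delta^3,
\]
and (c) follows if $\delta_0$ is small enough.
\end{proof}

\end{document}
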